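\documentclass[11pt]{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Blockers for Simple Hamiltonian Paths in the Odd Case:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{blocker} for the simple (non-crossing) Hamiltonian paths of a complete convex geometric graph is a smallest set of edges that meets all of these paths. Keller and Perles determined the blockers, first for graphs of even order and then, by a much longer argument, for graphs of odd order. We give a short, self-contained proof of their theorem for odd order. Both directions rest on one local rule, which says exactly when a candidate set meets all paths made of two zig-zags and a boundary edge. The two classes of blockers are treated together, and the even case is not used.
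\end{abstract}

\section{Introduction}

The complete convex geometric graph $CK(n)$ consists of the vertices of a convex $n$-gon and all segments between them. A \emph{simple Hamiltonian path} (SHP) in $CK(n)$ is a path through all the vertices in which no two edges cross.

\begin{definition}
A \emph{blocking set} is a set of edges of $CK(n)$ that shares an edge with every SHP. The blocking sets of minimum cardinality are called \emph{blockers}.
\end{definition}

The complements of the blockers are the largest subgraphs without an SHP, so describing the blockers amounts to finding all extremal graphs in a Tur\'an-type problem. For other problems of this kind in convex position see~\cite{CP92,KP96}, and for SHPs on points in general position see~\cite{CDJK07}.

Keller and Perles showed that the smallest sets meeting all simple perfect matchings of $CK(2m)$ are certain caterpillars~\cite{KP12}, and that the same caterpillars are the blockers for SHPs in $CK(2m)$~\cite{KP18}. In~\cite{KP21} they settled the odd case, where a second class of blockers appears. The purpose of this paper is to give a simpler proof of that result.

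\medskip

From now on $n=2m-1$ with $m\ge2$, and the vertices are labelled in cyclic order by the integers modulo $n$. The edges $[i-1,i]$ are the \emph{boundary edges}, and all other edges are \emph{diagonals}. The \emph{direction} of $[x,y]$ is $x+y \bmod n$.

\begin{theorem}[Keller and Perles~\cite{KP21}]\label{thm:main}
A blocker in $CK(2m-1)$ has $m$ edges, whose directions are those of $m$ consecutive boundary edges. Up to rotation, the blockers are precisely the sets of Classes A and B below.
\end{theorem}

A set of either class has parameters $\alpha,\delta\ge0$ and contains the diagonals
\[
[i-1-\epsilon_i,\,i+\epsilon_i]\quad(1\le i\le\alpha),\qquad
[m-j-\xi_j,\,m-j+1+\xi_j]\quad(1\le j\le\delta),
\]
where $\epsilon_1>\dots>\epsilon_\alpha>0$ and $\xi_1>\dots>\xi_\delta>0$. We put $\epsilon_1=0$ if $\alpha=0$, and $\xi_1=0$ if $\delta=0$.

\medskip\noindent\textbf{Class A.} The other edges form the boundary path $\langle\alpha,\alpha+1,\dots,m-\delta\rangle$, and
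\[
\alpha+\delta\le m-2,\qquad \epsilon_i\le m-\delta-i-1,\qquad \xi_j\le m-\alpha-j-1,\qquad \epsilon_1+\xi_1\le m-2.
\]

\noindent\textbf{Class B.} The other edges form the same boundary path, except that $[\alpha+\beta,\alpha+\beta+1]$ is replaced by $[\alpha+\beta-\eta,\alpha+\beta+1+\eta]$. Here $\beta,\gamma\ge2$ satisfy $\alpha+\beta+\gamma+\delta=m-1$, and
\[
1\le\eta<\min(\beta,\gamma),\qquad \epsilon_1<\alpha+\beta-1,\qquad \xi_1<\gamma+\delta-1.
\]

The only earlier proof known to us is that of~\cite{KP21}. (We refer to its arXiv version.) There, necessity requires two pigeonhole arguments over families of test paths, an induction, and several further constructions. Sufficiency is proved separately for each class, and for Class~B it relies on the even case.

We keep the count of directions from~\cite[Section~2]{KP21}, and our test paths also go back to Keller and Perles. The paths that we call double zig-zags occur in~\cite[Section~3]{KP18} and~\cite[Section~5]{KP21}. We need just two other paths, which are of the types used in~\cite[Sections~3 and~4]{KP21}. The simplification comes from two new steps. The first is to express the property of meeting all double zig-zags as a rule on pairs of consecutive edges (Proposition~\ref{prop:rule}). Most of the structure of a blocker can be read off from this rule, with no further counting. The second is to replace the two ends of an arbitrary SHP by zig-zags (Proposition~\ref{prop:converse}), so that the same rule also gives sufficiency, for both classes at once.

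\medskip

In Section~\ref{sec:notation} we encode the candidate sets by sequences and restate the two classes as four conditions. Sections~\ref{sec:boundary} and~\ref{sec:diagonals} show that these conditions are necessary, and Section~\ref{sec:converse} shows that they are sufficient.

\section{Notations and First Observations}\label{sec:notation}

An \emph{arc} is a non-empty set $\{x,x+1,\dots,y\}$ of fewer than $n$ consecutive vertices, and $x,y$ are its \emph{ends}. The following fact is folklore.

\begin{observation}\label{obs:arcs}
A Hamiltonian path $\langle v_1,\dots,v_n\rangle$ is simple if and only if $\{v_1,\dots,v_t\}$ is an arc for every $t<n$. In that case $v_t$ is an end of this arc.
\end{observation}

\begin{proof}
If $\{v_1,\dots,v_t\}$ is not an arc, then two of its vertices alternate along the boundary with two vertices outside it, so the subpaths $\langle v_1,\dots,v_t\rangle$ and $\langle v_{t+1},\dots,v_n\rangle$ cross. If all these sets are arcs, then any two non-adjacent edges of the path lie in the convex hulls of two complementary arcs, which are disjoint. Finally, $v_t$ is an end since its removal leaves an arc or the empty set.
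\end{proof}

The \emph{zig-zag} on the arc $\{x,\dots,y\}$ \emph{starting at} $y$ is the simple path $\langle y,x,y-1,x+1,\dots\rangle$ through all vertices of the arc. The one starting at $x$ is $\langle x,y,x+1,y-1,\dots\rangle$. Let $D_k$ be the set of the $m-1$ edges of direction $k$. The set
\begin{equation}\label{eq:full}
D_0\cup D_1=\langle 0,1,-1,2,-2,\dots,m-1,1-m\rangle
\end{equation}
is an SHP. A rotation by one step adds $2$ to all directions and $n$ is odd, so the rotations of~\eqref{eq:full} are the $n$ sets $D_k\cup D_{k+1}$. We call them the \emph{full zig-zags}.

\begin{observation}\label{obs:zigzag}
{\rm(a)} Both zig-zags on $\{x,\dots,y\}$ contain all the nested edges $[x,y],[x+1,y-1],\dots$ of this arc.

{\rm(b)} If two arcs cover all vertices and meet only in a common end $v$, then the zig-zags on them starting at $v$ together form a full zig-zag.
\end{observation}

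\begin{proof}
Part (a) is immediate. In (b), let the arcs be $\{x,\dots,v\}$ and $\{v,\dots,x-1\}$. The union is $\langle\dots,x+1,v-1,x,v,x-1,v+1,\dots\rangle$, and all its $2m-2$ edges lie in $D_{x+v-1}\cup D_{x+v}$.
\end{proof}

Put $f_i^u=[i-1-u,i+u]$, and write $f_i$ for the boundary edge $f_i^0=[i-1,i]$. Thus $D_{2i-1}=\{f_i^0,\dots,f_i^{m-2}\}$. For a sequence $\epsilon=(\epsilon_1,\dots,\epsilon_m)$ with entries in $\{0,\dots,m-2\}$, let
\[
B(\epsilon)=\{e_1,\dots,e_m\},\qquad\text{where } e_i=f_i^{\epsilon_i}.
\]
These edges have directions $1,3,\dots,2m-3,0$. Hence $D_0\cup D_1$ contains two of them, $e_1$ and $e_m$, and every other full zig-zag contains exactly one.

\begin{proposition}\label{prop:size}
A blocking set has at least $m$ edges. If it has exactly $m$, then it is a rotation of some $B(\epsilon)$.
\end{proposition}

\begin{proof}
Each edge lies in exactly two of the $2m-1$ full zig-zags, which gives the bound. A blocking set of $m$ edges therefore meets one full zig-zag twice and all others once. Rotate it so that the exceptional one is $D_0\cup D_1$. Two edges of equal direction would give two exceptions, so there is one edge in $D_0$ and one in $D_1$. It follows that there is none in $D_2$, one in $D_3$, none in $D_4$, and so on.
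\end{proof}

For the rest of the paper, $B=B(\epsilon)$. Let $Z=\{i:\epsilon_i=0\}$, a set of integers between $1$ and $m$. The boundary edges in $B$ are the $f_i$ with $i\in Z$. Thus for every integer $j$ with $2-m\le j\le 2m-1$ we have $f_j\in B$ if and only if $j\in Z$. When $Z\ne\emptyset$, put $a=\min Z$ and $b=\max Z$, and call $h$ a \emph{hole} if $a<h<b$ and $h\notin Z$. Finally, put
\[
r=1+\epsilon_1,\qquad s=m-1-\epsilon_m,
\]
so that $1\le r,s\le m-1$, $e_1=[1-r,r]$ and $e_m=[s,-s]$.

\begin{observation}\label{obs:classes}
The sets of Classes A and B are exactly the sets $B(\epsilon)$ that satisfy the following conditions.
\begin{enumerate}
\item[\rm(C1)] $Z\neq\emptyset$, there is at most one hole, and a hole $h$ satisfies $r+1<h<s$.
\item[\rm(C2)] $\epsilon_1>\dots>\epsilon_a$ and $\epsilon_b<\dots<\epsilon_m$.
\item[\rm(C3)] A hole $h$ satisfies $a<h-\epsilon_h$ and $h+\epsilon_h<b$.
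\item[\rm(C4)] $r\le s$.
\end{enumerate}
\end{observation}

\begin{proof}
Substitute $\alpha=a-1$, $\delta=m-b$ and $\xi_j=\epsilon_{m+1-j}$. Then (C2) is the monotonicity required in both classes. Suppose there is no hole. Condition (C4) reads $\epsilon_1+\xi_1\le m-2$, and this implies the other inequalities of Class~A, because $\epsilon_1\ge\alpha$, $\xi_1\ge\delta$, $\epsilon_i\le\epsilon_1-i+1$ for $i\le\alpha$, and $\xi_j\le\xi_1-j+1$ for $j\le\delta$. If there is one hole $h$, substitute also $\beta=h-a$, $\gamma=b-h$ and $\eta=\epsilon_h$. The inequalities in (C1) and (C3) become those of Class~B, and (C4) follows from (C1).
\end{proof}

For example, in $CK(15)$ the sequence $(2,1,0,0,0,0,1,3)$ gives a set of Class~A, and $(1,0,0,1,0,0,0,2)$ gives a set of Class~B.

The reflection $x\mapsto m-x$ maps $f_i^u$ to $f_{m+1-i}^u$. It reverses the sequence $\epsilon$, replaces $(r,s)$ by $(m-s,m-r)$, and preserves each of (C1)--(C4). The words `by symmetry' will always refer to this reflection.

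\section{The Boundary Edges of a Blocker -- A Local Rule}\label{sec:boundary}

In this section we find the boundary edges that a blocking set $B$ is forced to contain, and deduce (C1).

Split the vertices into two arcs, and let $[v,w]$ be a boundary edge that joins them. This edge, together with the zig-zags on the two arcs starting at $v$ and at $w$, forms an SHP. We call such an SHP a \emph{double zig-zag}.

\begin{proposition}\label{prop:rule}
The set $B$ meets all double zig-zags if and only if, for all integers $i,u$ with $1\le i<m$,
\begin{align}
\epsilon_{i+1}\le u\le\epsilon_i\quad&\Longrightarrow\quad i+1+u\in Z,\tag{R1}\\
\epsilon_i\le u\le\epsilon_{i+1}\quad&\Longrightarrow\quad i-u\in Z.\tag{R2}
\end{align}
\end{proposition}

\begin{proof}
One of the two arcs of a double zig-zag has odd size. Write it as $\{i-u,\dots,i+u\}$, with $1\le i\le n$ and $0\le u\le m-2$. By Observation~\ref{obs:zigzag}(a) the path contains $D_{2i}$. If $i\ge m$, then $D_{2i}$ meets $B$ and no condition arises. So let $i<m$, in which case $D_{2i}$ avoids $B$.

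The joining edge is $f_{i+1+u}$ or $f_{i-u}$. The edges of the path outside $D_{2i}$ are, respectively,
\[
f_i^0,\dots,f_i^{u-1},\ f_{i+1+u},\ f_{i+1}^{u+1},\dots,f_{i+1}^{m-2}
\qquad\text{or}\qquad
f_{i+1}^0,\dots,f_{i+1}^{u-1},\ f_{i-u},\ f_i^{u+1},\dots,f_i^{m-2}.
\]
The first list avoids $B$ exactly when $\epsilon_{i+1}\le u\le\epsilon_i$ and $i+1+u\notin Z$. The second avoids $B$ exactly when $\epsilon_i\le u\le\epsilon_{i+1}$ and $i-u\notin Z$.
\end{proof}

Note that the reflection interchanges (R1) and (R2).

\begin{proposition}\label{prop:holes}
If $B$ is a blocking set, then it satisfies {\rm(C1)}.
\end{proposition}

\begin{proof}
One of the two rules applies with $i=1$ and $u=\epsilon_1$, so $Z\ne\emptyset$. Moreover, if $1\in Z$ then $2\in Z$, since otherwise (R2) with $i=u=1$ would give $0\in Z$.

\medskip\noindent\emph{The position of a hole.} Let $h$ be a hole. By the preceding remark, $Z$ has an element in $\{2,\dots,h\}$. Hence there is a smallest $i\ge1$ with $i+1+\epsilon_{i+1}\le h$. Suppose that $h\le r+1$. Then $h\le i+1+\epsilon_i$: for $i=1$ this is the supposition, and for $i>1$ it follows from minimality. Now (R1) with $u=h-i-1$ gives $h\in Z$, which is false. Thus $r+1<h$, and by symmetry $h<s$.

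\medskip\noindent\emph{The number of holes.} Suppose that $g<h$ are holes. In the boundary path $\langle0,1,\dots,m\rangle$ keep $f_g$ and $f_h$, and replace every other edge $f_j$ by the detour $\langle j-1,w_j,j\rangle$, where
\[
w_j=\begin{cases}
-j & \text{if } j<g \quad(\text{directions } -1,0),\\
1-j & \text{if } g<j<h \quad(\text{directions } 0,1),\\
2-j & \text{if } h<j \quad(\text{directions } 1,2).
\end{cases}
\]
The inserted vertices are $-1,-2,\dots,2-m$, in this order, so by Observation~\ref{obs:arcs} we obtain an SHP. In view of the directions, the only edges of $B$ that it could contain are $e_1$ and $e_m$. As $r+1<g$, its edges at the vertex $r$ have directions $-1$ and $0$, so it does not contain $e_1=[1-r,r]$. As $h<s$, its edges at the vertex $s$ have directions $1$ and $2$, so it does not contain $e_m=[s,-s]$. Thus it avoids $B$, a contradiction.
\end{proof}

\section{The Diagonals of a Blocker}\label{sec:diagonals}

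Two of the three remaining conditions are instances of the local rule. The third needs one more path.

\begin{proposition}\label{prop:diagonals}
If $B$ is a blocking set, then it satisfies {\rm(C2)}, {\rm(C3)} and {\rm(C4)}.
\end{proposition}

\begin{proof}
If $i<a$ and $\epsilon_i\le\epsilon_{i+1}$, then (R2) gives $i-\epsilon_i\in Z$, contrary to the definition of $a$. By symmetry, this proves (C2).

If $h$ is a hole, then it is the only one, so $\epsilon_{h+1}=0$. Now (R1) gives $h+1+\epsilon_h\in Z$, and hence $h+\epsilon_h<b$. By symmetry, this proves (C3).

For (C4), suppose that $s<r$, so that $r\ge2$. Consider the path
\[
\langle\ \underbrace{1,0,\ 2,-1,\ \dots,\ r-1,2-r}_{\text{directions }1,\,2},\ \ 1-r,\ \
\underbrace{-r,r,\ -r-1,r+1,\ \dots,\ 1-m,m-1}_{\text{directions }0,\,-1}\ \rangle ,
\]
which is an SHP by Observation~\ref{obs:arcs}. Its edges at the vertex $1-r$ are $f_{2-r}$ and $f_{1-r}$, and neither is in $B$. In particular, it does not contain $e_1=[1-r,r]$. Its edges of direction $0$ are $[j,-j]$ for $r\le j\le m-1$, so it does not contain $e_m=[s,-s]$. As $B$ has no other edge of direction $-1,0,1$ or $2$, the path avoids $B$, a contradiction.
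\end{proof}

\section{The Converse Direction}\label{sec:converse}

Throughout this section $B$ satisfies (C1)--(C4). We show first that $B$ meets all double zig-zags, and then that it meets all SHPs. By (C2) we have $\epsilon_1\ge a-1$ and $\epsilon_m\ge m-b$. Together with (C4) this gives
\begin{equation}\label{eq:order}
a\le r\le s<b.
\end{equation}

\begin{proposition}\label{prop:double}
The set $B$ meets every double zig-zag.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:rule} and symmetry, it suffices to verify (R1). Let $\epsilon_{i+1}\le u\le\epsilon_i$ and put $j=i+1+u$. By (C2), $i<b$. If $i\in Z$, then $u=\epsilon_{i+1}=0$, so $j=i+1\in Z$. If $i$ is the hole, then $i<j\le b$ by (C3), so $j\in Z$. Otherwise $i<a$. By (C2), $k+\epsilon_k$ is non-increasing for $1\le k\le a$, and therefore
\[
a\le i+1+\epsilon_{i+1}\le j\le i+1+\epsilon_i\le r+1\le b.
\]
By (C1) a hole exceeds $r+1$, so again $j\in Z$.
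\end{proof}

\begin{proposition}\label{prop:converse}
The set $B$ meets every SHP.
\end{proposition}

\begin{proof}
Suppose that the SHP $\langle v_1,\dots,v_n\rangle$ avoids $B$. We shall find two holes. For $t<n$, let $L_t$ be the zig-zag on $\{v_1,\dots,v_t\}$ starting at $v_t$. For $t>1$, let $R_t$ be the zig-zag on $\{v_t,\dots,v_n\}$ starting at $v_t$. These exist by Observation~\ref{obs:arcs}, applied to the path and to its reverse. Since $L_1$ has no edges, there is a largest $p<n$ such that $L_p$ avoids $B$.

\begin{claim}\label{claim}
The zig-zag $R_{p+1}$ meets $B$, and $[v_p,v_{p+1}]=f_h$ for a hole $h$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim}]
We first show that $e=[v_p,v_{p+1}]$ is a boundary edge. For $p=n-1$ this holds because $\{v_{n-1},v_n\}$ is an arc. For $p<n-1$, the arc $\{v_1,\dots,v_{p+1}\}$ has $v_{p+1}$ as an end, and $v_p$ is an end of what remains when $v_{p+1}$ is removed. So $v_p$ is either next to $v_{p+1}$ or is the opposite end. In the latter case $L_{p+1}=L_p\cup\{e\}$ would avoid $B$, contrary to the choice of $p$.

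Hence $L_p\cup\{e\}\cup R_{p+1}$ is a double zig-zag. By Proposition~\ref{prop:double} it meets $B$, and it can do so only in $R_{p+1}$. This is the first assertion.

In particular $R_{p+1}$ has an edge, so $p+1<n$, and $L_{p+1}$ meets $B$ by the choice of $p$. By Observation~\ref{obs:zigzag}(b), $L_{p+1}\cup R_{p+1}$ is a full zig-zag. As it contains two edges of $B$, it is the path~\eqref{eq:full}, and $v_{p+1}$ separates $e_1=[1-r,r]$ from $e_m=[s,-s]$ along it. Since $r\le s$, either $v_{p+1}\in\{r,\dots,s\}$, or $v_{p+1}=-j$ with $r\le j<s$.

In the second case, the vertex set of $L_p$ is one of the two parts into which $-j$ divides the path~\eqref{eq:full}, namely $\{1-j,\dots,j\}$ or $\{j+1,\dots,n-j-1\}$. By Observation~\ref{obs:zigzag}(a), $L_p$ then contains $e_1$ or $e_m$, respectively. This is impossible, so $v_{p+1}\in\{r,\dots,s\}$.

Consequently $e=f_h$ for some $h$ with $r\le h\le s+1$. By~\eqref{eq:order} we have $a\le h\le b$, and since $e\notin B$, the index $h$ is a hole.
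\end{proof}

Now apply the claim to the reversed path $\langle v_n,\dots,v_1\rangle$, for which the $L$'s and the $R$'s exchange roles. We obtain an index $q$ such that $R_{q+1}$ avoids $B$ and $[v_q,v_{q+1}]=f_g$ for a hole $g$. As $R_{p+1}$ meets $B$, we have $q\ne p$. Thus $g\ne h$, contradicting (C1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:converse}, every $B(\epsilon)$ that satisfies (C1)--(C4) is a blocking set with $m$ edges. Such sets exist: take $\epsilon=(0,\dots,0)$. By Proposition~\ref{prop:size}, these sets and their rotations are therefore blockers, and every blocker is a rotation of some blocking set $B(\epsilon)$. The latter satisfies (C1)--(C4) by Propositions~\ref{prop:holes} and~\ref{prop:diagonals}. By Observation~\ref{obs:classes}, these conditions describe exactly Classes~A and~B.
\end{proof}

\end{document}
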